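\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\mc}{\mathcal}
\newcommand{\wt}{\widetilde}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\GHilb}{G\text{-}\mathrm{Hilb}}

\title{Counterexamples to the birational Torelli problem
via dihedral quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Uehara found arbitrarily large sets of minimal $3$-folds of Kodaira
dimension $1$ which share their deformation type, their derived category
and their polarized Hodge structure of weight $3$, although no two of
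them are birational. We give a short proof of his theorem. The $3$-folds
are obtained by dividing a single product $Y\times E$ by different
actions of a dihedral group, and their properties are checked on this
product.
\end{abstract}

%=======================================================================
\section{Introduction}
%=======================================================================

Two smooth complex projective varieties are \emph{derived equivalent} if
their bounded derived categories of coherent sheaves are equivalent as
$\C$-linear triangulated categories. Such varieties often have the same
Hodge structure without being birational. They are therefore natural
test cases for the \emph{birational Torelli problem}, which asks whether
the polarized Hodge structure on the middle cohomology determines the
birational type of a variety within its deformation class.

\paragraph{Uehara's theorem.}
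The purpose of this article is to give a simple proof of the following
result.

\begin{thm}[Theorem 1.2 in \cite{Ue12}]\label{thm:main}
For every positive integer $N$ one can find smooth projective minimal
$3$-folds $X_1,\ldots,X_N$ for which the following hold.
\begin{enumerate}
\item
Each $X_i$ has Kodaira dimension $1$, and its Hodge diamond is
$$
\begin{array}{ccccccc}
 &  &  & 1&  &  &  \\
 &  & 0&  & 0&  &  \\
 & 0&  &19&  & 0&  \\
1&  &19&  &19&  & 1\\
 & 0&  &19&  & 0&  \\
 &  & 0&  & 0&  &  \\
 &  &  & 1&  &  &
\end{array}
$$
\item
No two of them are birational.
\item
Any two of them are deformation equivalent and derived equivalent.
\item
The Hodge structures $H^3(X_i,\Z)_{\mathrm{free}}$, polarized by the
intersection forms, are all Hodge isometric.
\end{enumerate}
Thus the birational Torelli problem has a negative answer for these
$3$-folds.
\end{thm}

The examples in \cite{Ue12} are fiber products of rational elliptic
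surfaces. They are produced by means of Bridgeland's moduli spaces
\cite{Br98}, the classification of Fourier--Mukai partners \cite{BM01},
Ogg--Shafarevich theory and Persson's list \cite{Pe90}. Their properties
are then derived from Namikawa's description of Picard groups
\cite{Na91}, the deformation theory of elliptic surfaces \cite{FM94},
the decomposition of birational maps into flops, and a Riemann--Roch
computation modeled on \cite{Ca07}. The last step can now be replaced by
a general theorem of Ottem and Rennemo \cite[Proposition 2.1]{OR18}, who
follow an idea of Addington and use topological $K$-theory.
Counterexamples among Calabi--Yau $3$-folds were found in \cite{OR18}
and \cite{BCP20}.

\paragraph{Dihedral quotients.}
We use none of these results. We let a dihedral group $G$ act on the
product of a fixed surface $Y$ and a fixed elliptic curve $E$, in such a
way that a generating rotation translates $E$ by a torsion point $\xi$.
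One blow-up resolves the quotient and gives a $3$-fold $X_\xi$.
Translations act trivially on cohomology, so the rational Hodge
structure of $X_\xi$ does not depend on $\xi$, and an explicit change of
coordinates shows the same for the integral one. The deformation comes
from moving $E$, and the derived equivalence from a line bundle on
$E\times E$. On the other hand, a birational map lifts to $Y\times E$,
where the Albanese map recovers $\pm\xi$. Beyond textbook material we
quote only the three general facts in Theorem \ref{thm:tools}. The last
of them, the McKay correspondence, is needed only for transversal
$A_1$-singularities.

The closest earlier construction is again due to Uehara. In
\cite[\S 3]{Ue17} he writes certain elliptic ruled surfaces as cyclic
quotients of $\PP^1\times E$, and distinguishes them by lifting
isomorphisms to the product. The line bundle in Lemma \ref{lem:kernel}
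and its invariance under translation appear there. If the rotations are
omitted, our construction and the calculation of its Hodge numbers are
those of Borcea \cite{Bo97} and Voisin \cite{Vo93}. Combining
equivariant kernels with the McKay correspondence is the method of Ploog
\cite{Pl07}. The change of coordinates is the one in Kodaira's
logarithmic transformation (see \cite[V.13]{BHPV}). What we add is the
dihedral model, together with the direct comparison of integral
cohomology that it allows.

\paragraph{Plan of this article.}
In \S \ref{sec:surfaces} we define the surface $Y$. In
\S \ref{sec:3folds} we recall the facts on derived categories, construct
the $3$-folds and prove Theorem \ref{thm:main}.

\paragraph{Notation and conventions.}
We work over $\C$. The fiber of a morphism $X\to\PP^1$ over $t$ is
written $X_t$, and $\Delta_X\subset X\times X$ is the diagonal. A smooth
projective variety is \emph{minimal} if its canonical divisor is nef.
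Fibers of a smooth proper holomorphic map onto a connected manifold are
\emph{deformation equivalent}. We write $\Phi^{\mc U}$ for the integral
functor with kernel $\mc U$. If a finite group $G$ acts on a variety
$M$, then $D^G(M)$ is the bounded derived category of $G$-linearized
coherent sheaves, and we identify $H^*(M/G,\Q)$ with $H^*(M,\Q)^G$.

%=======================================================================
\section{Elliptic surfaces with dihedral symmetry}\label{sec:surfaces}
%=======================================================================

\subsection{A rational elliptic surface}\label{sub:S}

Let $t$ be a coordinate on $\PP^1$, and let $\pi\colon S\to\PP^1_t$ be
the relatively minimal elliptic surface defined by
$$
y^2=x^3+ux+u,\qquad u=1+1/t.
$$
The equation can be solved for $u$, so $S$ is rational. Like every
rational elliptic surface with a section, it satisfies
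$$
\omega_S\cong\pi^*\mc O(-1),\qquad R^1\pi_*\mc O_S\cong\mc O(-1),
\qquad b_1(S)=0,\qquad b_2(S)=h^{1,1}(S)=10.
$$
The discriminant is a constant multiple of $u^2(4u+27)$, so the fibers
over $t=2,-2,\infty$ are smooth. The $j$-invariant $6912u/(4u+27)$ has
degree one as a function of $t$. Hence \emph{the smooth fibers of $\pi$
are pairwise non-isomorphic}.

\subsection{Dihedral base change}

Fix an odd integer $m\ge3$, and let
$$
G=\langle\rho,\iota\mid\rho^m=\iota^2=1,\
\iota\rho\iota=\rho^{-1}\rangle
$$
act on $\PP^1_z$ by $\rho(z)=e^{2\pi i/m}z$ and $\iota(z)=1/z$. The
quotient map $t=z^m+z^{-m}$ has degree $2m$ and is branched over
$2,-2,\infty$. Put
$$
Y:=S\times_{\PP^1_t}\PP^1_z ,
$$
and denote the second projection by $z\colon Y\to\PP^1_z$. The group $G$
acts on $Y$ through the second factor, and $Y/G=S$.

\begin{lem}\label{lem:Y}
\begin{enumerate}
\item
$Y$ is a smooth projective surface with $\omega_Y\cong z^*\mc O(2m-2)$
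and $H^1(Y,\mc O_Y)=0$.
\item
$T:=Y/\langle\rho\rangle$ is a K3 surface. The $(-1)$-eigenspace $V$ of
$\iota$ in $H^2(T,\Q)\subset H^2(Y,\Q)$ has Hodge numbers $(1,10,1)$,
and it restricts to zero on the fiber $Y_0$.
\item
For $Y^\circ:=Y\setminus(Y_0\cup Y_\infty)$ we have
$H^3(Y^\circ,\Q)^G=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The surface $Y$ is smooth because $\pi$ is smooth over the branch
points. Flat base change gives $\omega_{Y/\PP^1}\cong z^*\mc O(2m)$ and
$R^1z_*\mc O_Y\cong\mc O(-2m)$, and both formulas follow.

(ii) The surface $T$ is the base change of $S$ by $t=s+s^{-1}$, where
$s=z^m$. The computation in (i) with $m=1$ shows that it is a K3
surface. The Hodge numbers of $V$ are read off from
$H^2(T,\Q)=H^2(S,\Q)\oplus V$. Since $\iota$ preserves the homology
class of a fiber, every class in $V$ has degree zero on $Y_0$.

(iii) The group in question is
$H^3(S\setminus S_\infty,\Q)\cong H_1(S,S_\infty;\Q)$. It vanishes
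because $b_1(S)=0$ and $S_\infty$ is connected.
\end{proof}

%=======================================================================
\section{Minimal $3$-folds as dihedral quotients}\label{sec:3folds}
%=======================================================================

\subsection{Equivariant Fourier--Mukai transforms}

We quote the following general results.

\begin{thm}\label{thm:tools}
\begin{enumerate}
\item
\textup{(\cite[Theorem 2.2]{Mu81})}
Let $E$ be an elliptic curve with origin $o$. The Poincar\'e bundle
$\mc P=\mc O(\Delta_E-o\times E-E\times o)$ is the kernel of an
autoequivalence of $D^b(E)$.
\item
\textup{(\cite[Lemma 5]{Pl07})}
Let a finite group $G$ act on smooth projective varieties $M$ and $M'$.
Let $\mc U$ be a coherent sheaf on $M\times M'$, linearized for the
diagonal action. If $\Phi^{\mc U}\colon D^b(M)\to D^b(M')$ is an
equivalence, then $D^G(M)\cong D^G(M')$.
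\item
\textup{(\cite[Theorem 1.2]{BKR01})}
Let $G$ be a finite group of automorphisms of a smooth projective
$3$-fold $M$, such that the stabilizer of each point acts on the tangent
space with determinant $1$. Then the Hilbert scheme of $G$-clusters
$\GHilb(M)$ is a crepant resolution of $M/G$, and
$D^b(\GHilb(M))\cong D^G(M)$.
\end{enumerate}
\end{thm}

From now on $G$ is again the dihedral group. For a point $\xi$ of order
$m$ on an elliptic curve $E$, we write $E_\xi$ for the curve $E$ with
the action
$$
\rho(x)=x+\xi,\qquad\iota(x)=-x .
$$

\begin{lem}[cf.~\S 3 of \cite{Ue17}]\label{lem:kernel}
Let $k$ and $l$ be integers with $kl\equiv1\pmod m$. Then the line
bundle
$$
\mc L:=\mc P\otimes\bigl(\mc O(k\cdot o)\boxtimes\mc O(l\cdot o)\bigr)
$$
on $E_\xi\times E_{k\xi}$ has a $G$-linearization, and $\Phi^{\mc L}$ is
an equivalence.
\end{lem}

\begin{proof}
The functor $\Phi^{\mc L}$ is the composition of $\Phi^{\mc P}$ with two
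twists by line bundles, so it is an equivalence. Clearly
$\iota^*\mc L\cong\mc L$.

A line bundle on $E$ is determined by the degree of a divisor
representing it and by the sum of this divisor in $E$. Pulling back by
translation by $a$ changes this pair from $(d,x)$ to $(d,x-da)$. The
restrictions of $\mc L$ to $E\times x$ and to $x\times E$ correspond to
$(k,x)$ and $(l,x)$. Those of $\rho^*\mc L$ correspond to
$(k,x+k\xi-k\xi)$ and $(l,x+\xi-lk\xi)$, which are the same pairs. Hence
$\rho^*\mc L\cong\mc L$ by the seesaw principle.

Lift $\rho$ and $\iota$ to $\mc L$, and rescale the lifts so that
$\tilde\rho^{\,m}=\tilde\iota^{\,2}=1$. Then
$\tilde\iota\tilde\rho\tilde\iota=c\tilde\rho^{-1}$ for a scalar $c$
with $c^m=1$. Replacing $\tilde\rho$ by $c^{(m-1)/2}\tilde\rho$ makes
$c=1$ and gives a linearization.
\end{proof}

\subsection{A twisted Borcea--Voisin construction}\label{sub:X}

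Let $G$ act diagonally on $M_\xi:=Y\times E_\xi$. The non-trivial powers
of $\rho$ have no fixed points, since they have none on $E$. The other
$m$ non-trivial elements are involutions, and they have pairwise
disjoint fixed loci because the product of two distinct ones is a
non-trivial power of $\rho$. As $m$ is odd, they are all conjugate to
$\iota$. The fixed locus of $\iota$ consists of eight elliptic curves,
$$
C_1\sqcup\dots\sqcup C_8=(Y_1\sqcup Y_{-1})\times E[2],
$$
along which $\iota$ acts as $\diag(1,-1,-1)$ in suitable local
coordinates. Thus the singular locus of $M_\xi/G$ consists of eight
curves of transversal $A_1$-singularities. We define
$$
X_\xi:=\text{the blow-up of $M_\xi/G$ along these eight curves}.
$$
This is a smooth projective $3$-fold, and $X_\xi\to M_\xi/G$ is crepant.
The exceptional divisors are disjoint $\PP^1$-bundles $R_a\to C_a$
$(1\le a\le8)$, and $\mc O(R_a)$ has degree $-2$ on the fibers of $R_a$.
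Equivalently, $X_\xi=\wt M_\xi/G$, where $\wt M_\xi$ is the blow-up of
$M_\xi$ along all $8m$ fixed curves.

Taking $G$-invariants in the blow-up formula for $\wt M_\xi$, we get
isomorphisms of Hodge structures
\begin{equation}\label{eq:blowup}
H^n(X_\xi,\Q)\cong H^n(M_\xi,\Q)^G\oplus
\bigoplus_{a=1}^8H^{n-2}(C_a,\Q)(-1).
\end{equation}
Here a class on $C_a$ is pulled back to $R_a$ and then pushed forward to
$X_\xi$.

The function $t$ defines a morphism $f_\xi\colon X_\xi\to\PP^1_t$. Over
the complement of $\{2,-2,\infty\}$ the group $G$ acts freely on
$\PP^1_z$, and therefore
\begin{equation}\label{eq:basechange}
M_\xi\cong X_\xi\times_{\PP^1_t}\PP^1_z
\qquad\text{over }\PP^1_t\setminus\{2,-2,\infty\}.
\end{equation}
This isomorphism is equivariant when $G$ acts on the right hand side
through $\PP^1_z$. In particular, the fiber of $f_\xi$ over
$t\ne\pm2,\infty$ is isomorphic to $S_t\times E$. The reduced fiber over
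$\infty$ is the abelian surface
$$
D_\xi=Y_0\times(E/\langle\xi\rangle).
$$

\subsection{Proof of Theorem \ref{thm:main}}

Fix an elliptic curve $E=\C/\Lambda$ with $j(E)\ne0,1728$. Throughout
this subsection $\xi$ and $\eta$ are points of order $m$ on $E$.

\begin{lem}\label{lem:invariants}
The $3$-fold $X_\xi$ is minimal, $f_\xi$ is its Iitaka fibration, and
$X_\xi$ satisfies \textup{(i)} of Theorem \ref{thm:main}.
\end{lem}

\begin{proof}
Let $F$ be a fiber of $f_\xi$. By crepancy and Lemma \ref{lem:Y}(i), the
pull-backs of $K_{X_\xi}$ and $F$ to $\wt M_\xi$ are $z^*\mc O(2m-2)$
and $z^*\mc O(2m)$. Hence
$$
K_{X_\xi}\sim_\Q\Bigl(1-\frac1m\Bigr)F .
$$
So $K_{X_\xi}$ is nef, $\kappa(X_\xi)=1$, and $f_\xi$ is the Iitaka
fibration.

The element $\rho$ acts trivially on $H^*(E,\Q)$, so
$H^*(M_\xi,\Q)^G=H^*(T\times E,\Q)^\iota$. Since $T$ is a K3 surface and
$\iota$ acts by $-1$ on $H^1(E,\Q)$, this space is
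$$
0,\qquad H^2(S,\Q)\oplus H^2(E,\Q),\qquad V\otimes H^1(E,\Q)
$$
in degrees $1$, $2$, $3$. Now \eqref{eq:blowup} and Lemma
\ref{lem:Y}(ii) give $h^{1,0}=h^{2,0}=0$, $h^{3,0}=1$ and
$h^{1,1}=h^{2,1}=10+1+8=19$.
\end{proof}

\begin{lem}\label{lem:equivalent}
If $k$ is prime to $m$, then $X_\xi$ and $X_{k\xi}$ are deformation
equivalent and derived equivalent.
\end{lem}

\begin{proof}
Apply the construction of \S \ref{sub:X} to the family of pairs
$(\C/(\Z+\Z\tau),1/m)$ over the upper half plane. Near a fixed point the
action is $\diag(1,-1,-1)$ times the identity in $\tau$, so the result
is a smooth proper family. Every point of order $m$ on $E$ is
represented by $\omega/m$ for a primitive vector $\omega\in\Lambda$.
Completing $\omega$ to a basis of $\Lambda$, we see that both $(E,\xi)$
and $(E,k\xi)$ occur among these pairs. This proves the first assertion.

Locally along $C_a$, the scheme $\GHilb(M_\xi)$ is the product of a disc
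and the minimal resolution of $\C^2/\pm1$. So it coincides with $X_\xi$.
By Lemma \ref{lem:kernel}, the sheaf $\mc O_{\Delta_Y}\boxtimes\mc L$ on
$M_\xi\times M_{k\xi}$ is $G$-linearized. It is the kernel of an
equivalence: if $\mc L'$ is the kernel inverse to $\mc L$, then
$\mc O_{\Delta_Y}\boxtimes\mc L'$ is inverse to it. Parts (ii) and (iii)
of Theorem \ref{thm:tools} now give
\[
D^b(X_\xi)\cong D^G(M_\xi)\cong D^G(M_{k\xi})\cong D^b(X_{k\xi}).
\qedhere
\]
\end{proof}

\begin{lem}\label{lem:birational}
If $X_\xi$ and $X_\eta$ are birational, then $\eta=\pm\xi$.
\end{lem}

\begin{proof}
A birational map $\varphi\colon X_\xi\dashrightarrow X_\eta$ respects
the Iitaka fibrations, so $f_\eta\circ\varphi=\delta\circ f_\xi$ for an
automorphism $\delta$ of $\PP^1_t$. For general $t$ it restricts to a
birational map of abelian surfaces, that is, to an isomorphism
$S_t\times E\to S_{\delta(t)}\times E$. For all but countably many $t$
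the curve $S_t$ is not isogenous to $E$. Then the image of $S_t\times o$
is contracted by the projection to $E$, so that
$S_t\cong S_{\delta(t)}$. By \S \ref{sub:S} this forces $\delta=\id$.

By \eqref{eq:basechange}, $\varphi$ therefore lifts to a $G$-equivariant
birational map $M_\xi\dashrightarrow M_\eta$. Since $H^1(Y,\mc O_Y)=0$,
the projection $Y\times E\to E$ is the Albanese map. So the lift induces
a $G$-equivariant isomorphism of curves $h\colon E_\xi\to E_\eta$. As
$j(E)\ne0,1728$, we have $h(x)=\pm x+h(o)$, and $h(x+\xi)=h(x)+\eta$
gives $\eta=\pm\xi$.
\end{proof}

\begin{lem}\label{lem:hodge}
There is a Hodge isometry
$H^3(X_\xi,\Z)_{\mathrm{free}}\cong H^3(X_\eta,\Z)_{\mathrm{free}}$ with
respect to the intersection forms.
\end{lem}

\begin{proof}
The rational Hodge structure
$$
H:=\bigl(V\otimes H^1(E,\Q)\bigr)\oplus\bigoplus_{a=1}^8H^1(C_a,\Q)(-1)
$$
does not involve $\xi$, and \eqref{eq:blowup} gives an isomorphism
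$\theta_\xi\colon H\to H^3(X_\xi,\Q)$. The nine summands are orthogonal
for the intersection form, because the $R_a$ are disjoint and
$H^3(C_a,\Q)=0$. The form is $\frac1{2m}\int_{Y\times E}$ on the first
summand and $-2\int_{C_a}$ on the others. Hence
$\theta_\eta\circ\theta_\xi^{-1}$ is a rational Hodge isometry. It
remains to show, for $\alpha\in H$, that $\theta_\xi(\alpha)$ has
integral periods if and only if $\theta_\eta(\alpha)$ does. Put
$U_\xi:=X_\xi\setminus D_\xi$.

\emph{Step 1.}
We show that periods can be computed on $U_\xi$. There is an exact
sequence
$$
H_3(U_\xi,\Z)\to H_3(X_\xi,\Z)\to H_3(X_\xi,U_\xi;\Z),
$$
whose second map is identified by duality with the restriction
$H^3(X_\xi,\Z)\to H^3(D_\xi,\Z)$. This restriction is zero over $\Q$.
Indeed, the $R_a$ do not meet $D_\xi$, and $V\otimes H^1(E,\Q)$ vanishes
on the finite cover $Y_0\times E$ of $D_\xi$ by Lemma \ref{lem:Y}(ii).
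Since $D_\xi$ is a torus, its cohomology has no torsion, and the
restriction is zero over $\Z$ as well. Thus
$H_3(U_\xi,\Z)\to H_3(X_\xi,\Z)$ is surjective, and likewise for $\eta$.

\emph{Step 2.}
We identify $U_\xi$ with $U_\eta$. As $m$ is odd, the $m$-torsion point
$\eta-\xi$ is represented by $\lambda/m$ for some $\lambda\in2\Lambda$.
Define
$$
\ell\colon Y^\circ\to E,\quad
\ell(y)=\frac{\lambda}{2\pi i}\log z(y),
\qquad\text{and}\qquad
\sigma(y,x)=(y,x+\ell(y)).
$$
The holomorphic map $\ell$ is single valued because $\lambda\in\Lambda$,
and it satisfies
$$
\ell(\rho y)=\ell(y)+\eta-\xi,\qquad\ell(\iota y)=-\ell(y).
$$
So $\sigma\colon Y^\circ\times E_\xi\to Y^\circ\times E_\eta$ is a
$G$-equivariant biholomorphic map, and it induces a biholomorphic map
$\bar\sigma\colon U_\xi\to U_\eta$. Moreover $\ell$ vanishes on
$Y_{\pm1}$ because $\lambda\in2\Lambda$. Hence $\bar\sigma$ maps $R_a$
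to $R_a$ over the identity of $C_a$.

\emph{Step 3.}
We claim that, for all $\alpha\in H$,
\begin{equation}\label{eq:compare}
\bar\sigma^*\bigl(\theta_\eta(\alpha)|_{U_\eta}\bigr)
=\theta_\xi(\alpha)|_{U_\xi}.
\end{equation}
For $\alpha\in H^1(C_a,\Q)$ this follows from the end of Step 2. For
$\alpha\in V\otimes H^1(E,\Q)$ it is enough to prove
$\sigma^*\alpha=\alpha$ in $H^3(Y^\circ\times E,\Q)$. We have
$\sigma^*v=v$ for $v\in V$ and $\sigma^*\beta=\beta+\ell^*\beta$ for
$\beta\in H^1(E,\Q)$. So $\sigma^*\alpha-\alpha$ lies in the K\"unneth
component $H^3(Y^\circ,\Q)$. It is $G$-invariant, since $\sigma$ is
equivariant and $\alpha$ is invariant under both actions. By Lemma
\ref{lem:Y}(iii) it is zero.

By Step 1 and \eqref{eq:compare}, the classes $\theta_\xi(\alpha)$ and
$\theta_\eta(\alpha)$ have the same group of periods, which finishes the
proof.
\end{proof}

\noindent
\emph{Proof of Theorem \ref{thm:main}.}
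Take a prime $m>2N$ and a point $\xi\in E$ of order $m$, and put
$X_i:=X_{i\xi}$ for $1\le i\le N$. Then $i\xi\ne\pm j\xi$ for $i\ne j$.
Assertions (i), (ii), (iii) and (iv) follow from Lemmas
\ref{lem:invariants}, \ref{lem:birational}, \ref{lem:equivalent} and
\ref{lem:hodge} respectively.
\qed

\begin{remark}
In \cite[Remark 3.8]{Ue12} Uehara leaves open whether his Hodge
isometries can be obtained without a derived equivalence. The proof of
Lemma \ref{lem:hodge} shows that they can for the examples above.
\end{remark}

\begin{remark}
The minimal resolution $B_\xi$ of $(\PP^1_z\times E_\xi)/G$ is a
rational elliptic surface over $\PP^1_t$, with two fibers of type
$\mathrm I_0^*$ and one of type ${}_m\mathrm I_0$, and
$X_\xi\cong S\times_{\PP^1}B_\xi$. So our $3$-folds are fiber products
of the kind considered in \cite{Ue12}, with one factor isotrivial. This
choice is what makes the argument explicit. It also lets us bypass the
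lower bound for Fourier--Mukai numbers of general rational elliptic
surfaces \cite[Theorem 1.1]{Ue12}, which we neither use nor reprove.
\end{remark}

\end{document}
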